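\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title{The Cantor-Bendixson Rank of Saddle Connection Directions by Counting Separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aulicino proved that the saddle connection directions of a meromorphic quadratic differential with a pole of order at least two form a closed set of finite Cantor-Bendixson rank. We give a short, self-contained proof. The number of separatrices that do not run into a pole is positive exactly in the saddle connection directions, and it has a strict local maximum at each of them. The same count gives Aulicino's tight bound for slit translation surfaces.
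\end{abstract}

\tableofcontents

\section{Introduction}

Bridgeland and Smith \cite{BS} identified spaces of meromorphic quadratic differentials with spaces of stability conditions. Under this identification, directions of saddle connections become phases of stable objects. Answering a question of Smith, Aulicino \cite{Aul} showed that this set of directions has finite Cantor-Bendixson rank. The purpose of this paper is to prove his theorem by an elementary count.

On a surface of finite area the saddle connection directions are dense \cite{Mas}. A single pole of order at least two changes this. The next theorem is due to \cite{GMN} and \cite[Lem.~4.11]{BS} when the zeros are simple, and to \cite[Thm.~1.4]{Aul} in general; see also \cite[Prop.~5.10]{Tah1}.

\begin{theorem}
\label{ClosedThm}
Let $q$ be a meromorphic quadratic differential on a compact Riemann surface $X$, having a pole of order at least two. Then the set $\Theta(X,q)$ of saddle connection directions is closed.
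\end{theorem}

The main theorem is \cite[Thm.~1.5]{Aul}, which we state with an explicit bound.

\begin{theorem}
\label{MainThm}
Under the same hypotheses, $\Theta(X,q)$ has finite Cantor-Bendixson rank. The rank is at most $M=\sum_p (k_p+2)$, where $p$ runs over the zeros, simple poles and marked points, and $k_p$ is the order of $q$ at $p$.
\end{theorem}

Both theorems are proved in Section \ref{ProofSect}. There are $M$ separatrices in every direction. A separatrix that runs into a pole still does so after a small rotation. If some separatrix does not, we find a saddle connection on the edge of a strip that leads to the poles, and a small rotation tilts it into the strip. So the number of separatrices that miss the poles strictly decreases, and this can happen at most $M$ times. In Sections \ref{ExSect} and \ref{BoundSect} we also recover the bound of \cite[Thm.~7.5]{Aul} for slit translation surfaces, together with its tightness.

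The proof in \cite{Aul} passes to a double cover, truncates the poles, and doubles the resulting surface. It then shows that limits of sequences of cylinders and minimal components are unions of such components, that they contain a subsequence, and that a homological dimension increases in the limit. Tahar \cite{Tah2} uses the same limit sets, with the genus in place of the dimension, to obtain the bound $2g+2$ for meromorphic $1$-forms in genus $g$. We do not recover that refinement. The rank of hyperelliptic slit surfaces is computed in the appendix of \cite{AMPS}. Our proof of Theorems \ref{ClosedThm} and \ref{MainThm} uses no covers, surgeries, minimal components, limit sets or homology.

The quantity that we count is due to Bridgeland and Smith, who stratify their moduli spaces by it \cite[\S 5.2]{BS}; see \cite[\S 4]{BMQS} for zeros of higher order. They prove its semicontinuity, and they perturb saddle connections on the edges of strips to show that each non-open stratum lies locally in a wall \cite[Props.~5.3 and 5.5]{BS}. For their differentials, Proposition \ref{DropProp} below is in substance that result restricted to a circle of rotations. What is added here is a direct proof on a single surface, with arbitrary zeros and marked points, and the observation that the count bounds the Cantor-Bendixson rank. The examples in Section \ref{ExSect} are Aulicino's.

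\section{Definitions and Preliminaries}

\noindent\textbf{Flat Structure:} Let $X$ be a compact connected Riemann surface of any genus and $q\neq 0$ a meromorphic quadratic differential. Let $P\neq\emptyset$ be the set of poles of order at least two; from now on ``pole'' means a point of $P$. Put $Y=X\setminus P$, and let $\Sigma\subset Y$ be a finite set containing the zeros and simple poles of $q$.

We use the following basic facts from \cite[\S\S 5--6]{Str}. The surface $Y\setminus\Sigma$ has flat charts in which $q=d\zeta^2$, with transition maps $\zeta\mapsto\pm\zeta+c$. Hence straight lines have directions in $\bR/\pi\bZ$. A point $p\in\Sigma$ of order $k_p$ has cone angle $(k_p+2)\pi$. The metric on $Y$ is complete, and bounded sets are relatively compact and have finite area. Near a double pole there is a coordinate $z$ with $q=c\,dz^2/z^2$.

\begin{definition}
A \emph{leaf} is a maximal straight line in $Y\setminus\Sigma$. A \emph{ray} is a straight path with unit speed from a point of $Y$, continued until it hits $\Sigma$, or forever if it does not. A \emph{separatrix} is a ray that starts in $\Sigma$, and a \emph{saddle connection} is a separatrix that also ends in $\Sigma$. A ray \emph{escapes} if it is unbounded, and it is \emph{trapped} otherwise.
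\end{definition}

In each direction there are exactly $M=\sum_{p\in\Sigma}(k_p+2)$ separatrices. A saddle connection accounts for two of them, one from each end, and both are trapped. We write $\Theta=\Theta(X,q)\subset\bR/\pi\bZ$ for the set of directions of saddle connections.

\medskip

\noindent\textbf{Cantor-Bendixson Rank:} For $S\subset\bR/\pi\bZ$, let $S^*$ be the set of non-isolated points of $S$. Put $S^{*0}=S$ and $S^{*(k+1)}=(S^{*k})^*$. The \emph{Cantor-Bendixson rank} of $S$ is the least $k$ with $S^{*(k+1)}=S^{*k}$. It is at most $k$ if $S^{*k}=\emptyset$. Note that $S\subset S'$ implies $S^{*k}\subset S'^{*k}$. Replacing the circle by the interval $[0,\pi)$, as in \cite{Aul}, can only shrink the sets $S^{*k}$.

\section{Escaping Rays}

The two lemmas in this section are forms of classical facts, cf.\ \cite[\S\S 7, 11]{Str}. We include their proofs.

\begin{lemma}
\label{DiscLem}
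Each pole has a punctured coordinate disc $D=\{0<|z|<r\}$, disjoint from $\Sigma$, with the following property. If a ray is at some moment in $D$ and moving \emph{inward}, meaning $\frac{d}{dt}|z|<0$, then it moves inward forever and converges to the pole.
\end{lemma}

\begin{proof}
Put $w=\log z$. At a double pole take $q=c\,dw^2$. Then $\operatorname{Re}w$ is an affine function along each ray, and the claim follows.

At a pole of order $m\geq 3$ we have $q=Q(w)\,dw^2$ with $Q'/Q=2-m+O(z)$. Choose $r$ so that $\operatorname{Re}(Q'/Q)<0$ on $D$. Along a ray $Q\dot w^2$ is constant, so $\ddot w=-(Q'/2Q)\dot w^2$. Wherever $\operatorname{Re}\dot w=0$, this gives
\[
\operatorname{Re}\ddot w=\operatorname{Re}(Q'/2Q)\,|\dot w|^2<0.
\]
Therefore $\operatorname{Re}\dot w$ stays negative once it is negative. If $|z|$ decreased to a positive limit, the ray would accumulate on a straight segment contained in a circle $|z|=\text{const}$, which the same inequality forbids.
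\end{proof}

Fix such discs, pairwise disjoint. An unbounded ray must at some moment move inward in one of them. So a ray escapes if and only if it has such a moment. This condition involves only a compact initial segment, and hence \emph{escaping is an open condition}. It persists when the direction of a ray is changed slightly, and also when a starting point outside $\Sigma$ is moved slightly.

Now fix a direction and call it vertical. Let $\Gamma$ be the union of $\Sigma$ and the escaping vertical separatrices. There are finitely many of these and each converges to a pole, so $\Gamma$ is closed in $Y$.

\begin{lemma}
\label{AreaLem}
An unbounded vertical leaf that is not contained in $\Gamma$ escapes at both ends.
\end{lemma}

\begin{proof}
Choose a point $x$ where an escaping end of the leaf moves inward in a disc $D$. Let $I$ be a short arc through $x$ of the circle $|z|=|z(x)|$, transverse to the vertical and disjoint from $\Gamma$. The inward vertical rays from $I$ escape and never return to $I$. The outward vertical rays from $I$ never hit $\Sigma$, because $I\cap\Gamma=\emptyset$. So they travel side by side forever, at distance at most the length of $I$ from one another.

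Suppose that the outward ray from $x$ is trapped. Then the union of all the outward rays is bounded. None of them returns to $I$. Indeed, a ray crossing $I$ inward would escape, and a ray crossing $I$ outward would, when reversed, be an inward ray returning to $I$. Thus the outward rays sweep out an embedded half-infinite strip. This is a bounded set of infinite area, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}
\label{ProofSect}

\begin{lemma}
\label{TiltLem}
If some vertical separatrix is trapped, then there is a vertical saddle connection $\gamma$ with the following property. Every sufficiently small nonzero clockwise rotation of $\gamma$ about one endpoint produces an escaping separatrix, and so does every sufficiently small nonzero counterclockwise rotation about the other.
\end{lemma}

\begin{proof}
Suppose first that no vertical ray escapes. By Lemma \ref{DiscLem}, the vertical direction is then tangent to all the circles $|z|=\text{const}$ in a disc $D$. So $D$ is a half-infinite cylinder of closed vertical leaves. Extend this cylinder away from the pole until its boundary first meets $\Sigma$, which happens because $Y$ is connected and $\Sigma\neq\emptyset$. The boundary contains a vertical saddle connection. Tilting it into the cylinder about either endpoint gives a ray that runs to the pole.

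Now suppose that some vertical ray escapes. Let $E\subset Y\setminus\Sigma$ be the union of the unbounded vertical leaves. It is open and nonempty, and it misses the trapped separatrix. Since $Y\setminus\Sigma$ is connected, $E$ has a boundary point in $Y\setminus\Sigma$. This point is not in $E$, hence not in $\Gamma$, so a small flat square around it misses $\Gamma$. The set $E$ meets the square in a nonempty proper open subset which is a union of vertical segments. Hence the square contains a horizontal segment $[x,y)$, of some length $\delta>0$, with
\[
x\notin E \qquad\text{and}\qquad (x,y)\subset E\setminus\Gamma .
\]

By Lemma \ref{AreaLem}, every vertical leaf through $(x,y)$ escapes at both ends. These leaves form a strip, that is, a local isometry $\varphi:(0,\delta)\times\bR\to Y\setminus\Sigma$. By completeness, $\varphi$ extends continuously to the edge $L(t)=\varphi(0,t)$, where $L(0)=x$. The path $L$ is straight and vertical away from $\Sigma$. It stays within $\delta$ of the leaves in the strip, so both of its ends are unbounded. The leaf through $x$ is bounded, and it coincides with $L$ until it hits $\Sigma$. It must therefore hit $\Sigma$ in both directions. Thus it is a saddle connection $\gamma=L([a,b])$ with $a<0<b$.

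Choose $T>0$ such that $L$ is moving inward in a disc $D$ at time $a+T$. For small $\varepsilon>0$, the path
\[
t\longmapsto\varphi(t\sin\varepsilon,\ a+t\cos\varepsilon),\qquad 0<t\leq T,
\]
lies in the open strip, so it avoids $\Sigma$. It is the beginning of the separatrix obtained by rotating $\gamma$ through $\varepsilon$ about $L(a)$; see Figure \ref{StripFig}. At time $T$ its position and velocity are close to those of $L$ at time $a+T$. So it too is moving inward in $D$, and it escapes. The same argument applies to $t\mapsto\varphi(t\sin\varepsilon,\ b-t\cos\varepsilon)$, which is the rotation of $\gamma$ about $L(b)$ in the opposite sense.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[gray!20] (0,-3) rectangle (2.2,3);
\draw (0,-3)--(0,3);
\draw[dashed] (2.2,-3)--(2.2,3);
\draw[very thick] (0,-1)--(0,1);
\fill (0,-1) circle (3pt) node[left]{$L(a)$};
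\fill (0,1) circle (3pt) node[left]{$L(b)$};
\node[left] at (0,0) {$\gamma$};
\draw[->] (0,-1)--(1.1,3);
\draw[->] (0,1)--(1.1,-3);
\node[above] at (1.1,3) {to a pole};
\node[below] at (1.1,-3) {to a pole};
\end{tikzpicture}
\caption{The two ways of tilting $\gamma$ into the strip}
\label{StripFig}
\end{figure}

\begin{proposition}
\label{DropProp}
Let $N(\theta)\in\{0,\dots,M\}$ be the number of trapped separatrices in direction $\theta$. Then $\Theta=\{N>0\}$. For every $\theta$, and all $\theta'\neq\theta$ sufficiently close to $\theta$,
\[
N(\theta')\leq N(\theta),\qquad\text{with strict inequality if }\theta\in\Theta .
\]
\end{proposition}

\begin{proof}
Saddle connections are trapped, so $N>0$ on $\Theta$. The converse is part of Lemma \ref{TiltLem}. Rotation through $\theta'-\theta$ matches the $M$ separatrices in direction $\theta$ with those in direction $\theta'$. When the rotation is small, those that escaped still escape. If $\theta\in\Theta$, then by Lemma \ref{TiltLem} at least one more escapes, whichever the sense of the rotation.
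\end{proof}

\begin{proof}[Proof of Theorems \ref{ClosedThm} and \ref{MainThm}]
By Proposition \ref{DropProp}, the complement $\{N=0\}$ of $\Theta$ is open. Next we claim that
\[
N\geq k+1\quad\text{on }\Theta^{*k}.
\]
This holds for $k=0$. A point $\theta\in\Theta^{*(k+1)}$ is a limit of points $\theta'\neq\theta$ of $\Theta^{*k}$, so by induction $N(\theta)>N(\theta')\geq k+1$. This proves the claim. Since $N\leq M$, we conclude that $\Theta^{*M}=\emptyset$.
\end{proof}

\section{Examples}
\label{ExSect}

Aulicino's tight bound is stated for the following objects. As in \cite[\S 7]{Aul}, the surfaces have no boundary.

\begin{definition}
A \emph{slit translation surface} $\hat S$ consists of a holomorphic $1$-form $\omega\neq0$ on a compact connected Riemann surface of genus $g$, a finite set $\Sigma$ containing its zeros, and a nonempty finite family of straight segments with endpoints in $\Sigma$, called \emph{slits}. The set $\Theta(\hat S)$ consists of the directions of the slits and the directions of the saddle connections whose interiors miss the interiors of the slits. We put $d(\hat S)=2g+|\Sigma|-1$, the dimension of the associated stratum.
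\end{definition}

By Gauss-Bonnet, the cone angles at $\Sigma$ add up to $2\pi(d(\hat S)-1)$.

The staircase $\hat S_n$ of \cite[\S 6]{Aul} is made of unit squares $Q_0,\dots,Q_n$. The square $Q_i$ lies to the right of $Q_{i-1}$ for odd $i$, and above it for even $i$. The two ends of each row are glued together, and likewise for each column. The set $\Sigma$ consists of the corners, and the only slit is the side $\sigma$ that forms the top and bottom of $Q_0$. The total cone angle is $2\pi(n+1)$, so $d(\hat S_n)=n+2$. The next proof is Aulicino's induction, expressed with Dehn twists.

\begin{proposition}
\label{ExProp}
The set $\Theta(\hat S_n)^{*(n+1)}$ is nonempty.
\end{proposition}

\begin{proof}
Let $v_i$ be the horizontal direction for even $i$, and the vertical direction for odd $i$. Let $A_i$ be the set of directions of saddle connections in $W_i=Q_i\cup\dots\cup Q_n$ that do not cross $\sigma$. Then $A_n\subset\dots\subset A_0=\Theta(\hat S_n)$, and the sides of $Q_i$ show that $v_i,v_{i+1}\in A_i$.

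The set $W_i$ is a union of cylinders in direction $v_i$, each of height one and circumference one or two. Twisting them gives an affine homeomorphism $T_i$ of $W_i$, whose derivative is the shear by $2$ along $v_i$. It preserves $A_i$, because $T_0$ fixes $\sigma$ and $W_i$ misses the interior of $\sigma$ for $i\geq1$. The directions $T_i^jv_{i+1}$ are distinct and converge to $v_i$ as $j\to\pm\infty$. Hence $v_{i+1}\in A_i^{*k}$ implies $v_i\in A_i^{*(k+1)}$. Starting from $v_{n+1}\in A_n$ and descending in $i$, we obtain $v_0\in A_0^{*(n+1)}$.
\end{proof}

\section{The Tight Bound on the Cantor-Bendixson Rank}
\label{BoundSect}

To obtain the bound of \cite[Thm.~7.5]{Aul}, we replace a slit by two poles and observe that $N$ then drops in steps of two. The parity comes from the familiar fact that an interval exchange and its inverse have the same number of intervals.

\begin{theorem}
\label{SlitThm}
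Let $\hat S$ be a slit translation surface and $d=d(\hat S)$. Then $\Theta(\hat S)^{*d}=\emptyset$, and the Cantor-Bendixson rank $r$ of $\Theta(\hat S)$ satisfies $1\leq r\leq d$.
\end{theorem}

\begin{proof}
Cut the surface along a saddle connection $\sigma$ contained in a slit. It remains connected, since a separating $\sigma$ would be a null-homologous loop with nonzero period. To each of the two new edges attach a half-infinite rectangle of the same width, and glue the two infinite sides of that rectangle to each other. All gluings are translations. So we obtain a $1$-form with two simple poles, and its square $q$ has two double poles. As the new set $\Sigma$ take the vertices coming from the old one. The four corners of the rectangles raise the total cone angle from $2\pi(d-1)$ to $2\pi d$. Thus $M=2d$. Let $\Theta$ and $N$ refer to $q$.

We claim that $N(\theta)$ is always even. If $\theta$ is parallel to $\sigma$, no ray escapes and $N(\theta)=2d$. Otherwise, call $\theta$ vertical and orient the vertical leaves. Take a circle parallel to $\sigma$ inside each of the two new cylinders. The leaves cross one circle, $C_1$, coming from its pole, and cross the other, $C_2$, going to its pole. By Lemma \ref{AreaLem}, following leaves defines a homeomorphism $C_1\setminus\Gamma\to C_2\setminus\Gamma$. So $C_1$ and $C_2$ contain the same number $e$ of points of $\Gamma$. Each escaping separatrix meets $C_1\cup C_2$ exactly once, and therefore $N(\theta)=2d-2e$.

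The induction in the proof of Theorem \ref{MainThm} now gives $N\geq 2k+2$ on $\Theta^{*k}$. Hence $\Theta^{*d}=\emptyset$.

Saddle connections of $\hat S$ that do not cross $\sigma$ survive the construction. So $\Theta(\hat S)\subset\Theta\cup F$, where $F$ is the finite set of slit directions. As $\Theta$ is closed, $(\Theta\cup F)^*=\Theta^*$, and it follows that $\Theta(\hat S)^{*d}=\emptyset$. Finally, $\Theta(\hat S)\neq\emptyset$, so $r\geq1$.
\end{proof}

Proposition \ref{ExProp} and Theorem \ref{SlitThm} together show that the bound is attained, which is \cite[Cor.~8.1]{Aul}.

\begin{corollary}
For every $n\geq 1$, the set $\Theta(\hat S_n)$ has Cantor-Bendixson rank $d(\hat S_n)=n+2$.
\end{corollary}

\end{document}
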